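\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pn}{\stackrel{\P}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Universal confidence intervals for the quadratic variation\\ from matched increments}
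\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a semimartingale without Brownian part, the error of the realized quadratic variation has an unknown rate and is typically not Gaussian. Heiny and Podolskij obtained confidence regions for symmetric stable L\'evy processes and left the case of stochastic volatility open. We solve this problem with a method that estimates neither the rate nor the limit law. The increments are paired off in a fixed number of ways, and for each pairing the squared differences are summed. The rank of the quadratic variation among these sums is asymptotically uniform, both for locally stable semimartingales and for jump diffusions. For L\'evy processes no assumption is needed: the coverage of the resulting intervals falls short of the nominal level by at most $Cn^{-1/14}$, uniformly over all triplets and all dimensions. In the symmetric stable case their length approaches the best possible one as the number of pairings grows.
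\end{abstract}

\textit{Keywords and Phrases:} Confidence regions; exchangeability; high-frequency statistics; L\'evy process; pure jump semimartingale; stable convergence

\section{Introduction}

The sum of $n$ squared increments is the basic statistic of high-frequency analysis, and its error as an estimator of the quadratic variation is well understood when the process has a Brownian part. The error is of order $n^{-1/2}$, and it is asymptotically mixed normal if the process and its volatility have no common jumps. An estimator of the conditional variance then gives confidence intervals; see \citet{J08} and \citet{JP}.

Without a Brownian part the picture changes. Limit theorems are known when the small jumps resemble those of a $\beta$-stable process \citep{J04,DJT,HP}. The typical error is then of order $(\log n/n)^{1/\beta}$, and its limit is conditionally stable, with a law that depends on $\beta$, on a spectral measure and on the path of the volatility. \citet[Section 3]{HP} make this theory feasible for symmetric stable L\'evy processes, by subsampling with two tuning sequences and an estimator of $\beta$. They note that under stochastic volatility their approach does not seem to yield confidence regions for the quadratic variation. Other work on inference for pure jump models concerns the index $\beta$ or the volatility \citep{HV,YCL,CLXY}. To our knowledge the problem has remained open, and no valid interval is known even for a general L\'evy process.

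Our starting point is an idea of \citet{V}. To estimate the conditional variance in mixed normal limit theorems with jumps, he takes two increments $x,y$ from the same short window, not necessarily adjacent ones, and forms
\begin{equation}\label{bracket}
f(x+y)-f(x)-f(y),
\end{equation}
here with $f(x)=x^2$. A jump cancels to first order, and only its interaction with the other increment remains. His estimator $\widetilde V_n$ averages the squares of these brackets over all pairs in the window.

We do not square the brackets. Instead we split the pairs in a window of $k$ increments into $k-1$ perfect matchings and add up the brackets along each matching. The $k-1$ sums behave like copies of the estimation error itself, without any rescaling. The outcome is easy to state for a real process. Let $Q_j^n$ be the sum of the squared differences of the increments paired by the $j$-th matching. Then, for $k=40$ say,
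\[
\Big[\min_{1\le j\le39}Q_j^n,\ \max_{1\le j\le39}Q_j^n\Big]
\]
is an asymptotic $95\%$ confidence interval for the quadratic variation. We prove that it is valid uniformly over all L\'evy processes, and that its level is asymptotically exact for locally stable semimartingales and for jump diffusions, with stochastic volatility and leverage. The statistician need not know which of these models generated the data.

Section \ref{sec:setting} introduces the models. Section \ref{sec:results} contains the construction, the results on coverage and a lower bound for the length of any interval. Section \ref{sec:concl} concludes, and Section \ref{sec:proofs} contains the proofs.

\section{Setting}\label{sec:setting}

Let $X$ be a $d$-dimensional It\^o semimartingale on a filtered probability space $(\Omega,\F,(\F_t),\P)$ satisfying the usual conditions. We observe the increments $\De_i^nX=X_{i\De_n}-X_{(i-1)\De_n}$, $i=1,\dots,n$, where $\De_n=1/n$, and we call $((i-1)\De_n,i\De_n]$ the $i$-th cell. The target is the matrix $[X]=[X,X]_1$. We write $x^{\otimes2}=xx^\top$, and $\ip\cdot\cdot$ and $|\cdot|$ denote the Euclidean inner product and norm of vectors and of matrices.

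The predictable spot characteristics $(b_t,c_t,F_t)$ of $X$ determine its symbol
\[
\psi_t(u)=-\ii\ip u{b_t}+\tfrac12\ip u{c_tu}+\int\big(1-e^{\ii\ip ux}+\ii\ip ux\Ind_{\{|x|\le1\}}\big)F_t(dx).
\]
For L\'evy processes we assume nothing. Otherwise we use one of two conditions. The first says that $X$ has a stable tangent process at almost every time.

\begin{condition}\label{cstable}
For some $\beta\in(0,2)$ the process $\sup_u|\psi_t(u)|/(1+|u|^\beta)$ is locally bounded, and for $\P\otimes dt$-almost all $(\omega,t)$ the limit
\[
\bar\psi_t(u)=\lim_{s\to t,\ \lambda\to\infty}\lambda^{-\beta}\psi_s(\lambda u)
\]
exists for every $u\in\R^d$, where $s=t$ is allowed in the limit.
\end{condition}

The limit is continuous at zero and homogeneous of degree $\beta$. By L\'evy's continuity theorem the convergence is locally uniform in $u$, and $\bar\psi_t$ is a strictly $\beta$-stable exponent. In polar coordinates its L\'evy measure is $\varrho^{-1-\beta}d\varrho\,S_t(d\vartheta)$, for a finite measure $S_t$ on the unit sphere.

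\begin{example}\label{ex}
Let $X_t=\int_0^t\sigma_{s-}dL_s+Y_t$, where $L$ is a strictly $\beta$-stable L\'evy process with exponent $\psi^L$ and $\sigma$ is c\`adl\`ag and adapted. Let $Y$ be an It\^o semimartingale whose symbol satisfies $|\psi_t^Y(u)|\le K_t(1+|u|^{\beta'})$, with $\beta'<\beta$ and $K$ locally bounded. The Cauchy--Schwarz inequality for the joint L\'evy measure of the two summands gives
\[
|\psi_t(u)-\psi^L(\sigma_{t-}^\top u)-\psi_t^Y(u)|^2\le4\Re\psi^L(\sigma_{t-}^\top u)\,\Re\psi_t^Y(u).
\]
Hence Condition \ref{cstable} holds with $\bar\psi_t(u)=\psi^L(\sigma_t^\top u)$. The processes $L$, $\sigma$ and $Y$ may be dependent and may jump together.

The model of \citet{HP} has this form, with $L$ symmetric, $\sigma$ an It\^o semimartingale and $Y$ a jump process of activity below $\beta\wedge1$. If $\beta>1$, any locally bounded drift can be included in $Y$. If $\beta\le1$, we need $Y$ to be the sum of its jumps. Some such restriction is necessary for their limit theorem too, since a drift causes an error of order $1/n$, which dominates when $\beta<1$. \qed
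\end{example}

The second condition is the multivariate form of the assumptions in \citet{V}.

\begin{condition}\label{cbrown}
With a Brownian motion $W$ and a Poisson random measure $\mu$ with compensator $\nu=ds\otimes\lambda(dz)$ we have
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta\Ind_{\{|\delta|\le1\}})\star(\mu-\nu)_t+(\delta\Ind_{\{|\delta|>1\}})\star\mu_t.
\]
Here $b$ is locally bounded, and $\sigma$ is c\`adl\`ag, adapted and has no common jumps with $X$. The predictable function $\delta$ satisfies $|\delta(s,z)|\wedge1\le\gamma_m(z)$ up to the $m$-th term of a localizing sequence, where $\gamma_m\in L^2(\lambda)$ is deterministic.
\end{condition}

\section{Results}\label{sec:results}

\subsection{Matched increments}

Fix an even number $k\ge4$ and let $n$ run through the multiples of $k$. Cut $\{1,\dots,n\}$ into windows of $k$ consecutive indices. In each window we use the schedule of a round-robin tournament. Identify the window with $\mathbb Z_{k-1}\cup\{\infty\}$, and for $j=1,\dots,k-1$ let $\pi_j$ exchange $j$ and $\infty$ and send every other $a$ to $2j-a$. Let $\pi_0$ be the identity. Then $\pi_1,\dots,\pi_{k-1}$ are involutions without fixed points, and $\pi_0(i),\dots,\pi_{k-1}(i)$ is an enumeration of the window of $i$.

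We set $R_n=\sum_{i=1}^n(\De_i^nX)^{\otimes2}$, $Q_0^n=[X]$ and
\[
Q_j^n=\sum_{i:\,i<\pi_j(i)}\big(\De_i^nX-\De_{\pi_j(i)}^nX\big)^{\otimes2},\qquad j=1,\dots,k-1.
\]
The latter matrices are observable, and they do not change when a linear drift is added to $X$. Finally, for $j=0,\dots,k-1$,
\begin{equation}\label{defT}
T_j^n=R_n-Q_j^n=\sum_{i=1}^n\De_i^nX\,(\De_{\pi_j(i)}^nX)^\top-\Ind_{\{j=0\}}[X].
\end{equation}
Thus $T_0^n$ is the estimation error, while for $j\ge1$ the matrix $T_j^n$ is the sum of the brackets \eqref{bracket}, with $f(x)=x^{\otimes2}$, over the $j$-th matching.

For a real function $g$ on the symmetric matrices, let $g_{(1)}\le\dots\le g_{(k-1)}$ be the ordered values of $g(Q_1^n),\dots,g(Q_{k-1}^n)$. For $1\le\ell<k/2$, our interval of nominal level $1-2\ell/k$ for $g([X])$ is
\[
\mathcal I_n=[\,g_{(\ell)},\ g_{(k-\ell)}\,].
\]

Several ingredients are classical. Intervals between order statistics of replicates go back to \citet{H}, and \citet{T} uses differences of increments to remove the drift in pure jump models. Lagged products are known to have independent limits at different lags, both for heavy-tailed sequences \citep{DR} and, conditionally and jointly with the error of $R_n$, for continuous semimartingales \citep{BHLS}.

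\subsection{A uniform bound for L\'evy processes}

\begin{theorem}\label{thmlevy}
There is a constant $C_k$, depending only on $k$, with the following property. Let $X$ be any L\'evy process in any dimension, let $A$ be a symmetric matrix and let $g=\ip A\cdot$. Then for all $n$ and $1\le\ell\le k-1$
\[
\P\big(g([X])<g_{(\ell)}\big)\le\frac\ell k+C_kn^{-1/14},\qquad
\P\big(g([X])\le g_{(\ell)}\big)\ge\frac\ell k-C_kn^{-1/14}.
\]
In particular,
\[
\P\big(g([X])\in\mathcal I_n\big)\ge1-\frac{2\ell}k-2C_kn^{-1/14}.
\]
The same bounds hold conditionally on $[X]$. If $d=1$, $A=1$, and $X$ has a Gaussian part or infinite jump activity, then $\P([X]=g_{(\ell)})=0$, so the coverage differs from $1-2\ell/k$ by at most $2C_kn^{-1/14}$.
\end{theorem}

The theorem requires no moments, symmetry or regular variation, and the triplet may change with $n$. For compound Poisson processes only an inequality can hold, since all the $Q_j^n$ coincide with probability tending to one.

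\begin{remark}
Let us explain why no rescaling is needed. Two jumps contribute to $T_0^n$ when they fall into the same cell, and they make the same contribution to $T_j^n$ when their cells are matched by $\pi_j$. Each event has probability $1/n$. Given the sizes of the jumps, $T_0^n$ is therefore the total weight of the monochromatic edges in a randomly coloured weighted graph. If the edges were independent, the $T_j^n$ would be exchangeable.

For unweighted graphs, Poisson and normal approximations that hold for every graph are due to \citet{BHJ}, \citet{BDM} and \citet{F}. From the first and the last of these we borrow the device of assigning each edge to its endpoint of smaller degree. We need a joint approximation for arbitrary weights, at a scale fine enough to determine ranks. \qed
\end{remark}

\subsection{Stochastic volatility}

\begin{theorem}\label{thmsemi}
Define $s_n$, and $\Phi(A)$ for symmetric matrices $A$, as follows.
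\begin{itemize}
\item[(a)] Under Condition \ref{cstable}, let $s_n=(\log n/n)^{1/\beta}$ and
\[
\Phi(A)=\frac1{2\beta}\int_0^1\!\!\int\bar\psi_t(2A\vartheta)\,S_t(d\vartheta)\,dt.
\]
\item[(b)] Under Condition \ref{cbrown}, let $s_n=n^{-1/2}$ and, with $c_t=\sigma_t\sigma_t^\top$,
\[
\Phi(A)=\int_0^1\tr(Ac_tAc_t)\,dt+2\sum_{t\le1}|\sigma_t^\top A\,\De X_t|^2.
\]
\end{itemize}
In both cases $s_n^{-1}(T_0^n,\dots,T_{k-1}^n)$ converges stably in law to $(U_0,\dots,U_{k-1})$. Given $\F$, the symmetric matrices $U_j$ are independent and identically distributed, with $\E[e^{\ii\ip A{U_j}}\mid\F]=e^{-\Phi(A)}$.
\end{theorem}

For $T_0^n$ alone, part (b) is due to \citet{J08}, and part (a) extends the theorem of \citet{HP}, at a fixed time, to asymmetric and time-varying spectral measures and to c\`adl\`ag volatility. The joint statement solves the problem from the introduction.

\begin{corollary}\label{cor}
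Assume Condition \ref{cstable} or Condition \ref{cbrown}.
\begin{itemize}
\item[(a)] Suppose that $\Re\Phi$ is almost surely not identically zero. If $r_n$ is the $\ell$-th smallest of $|T_1^n|,\dots,|T_{k-1}^n|$, then $\P(|R_n-[X]|\le r_n)\to\ell/k$.
\item[(b)] Suppose that, almost surely, $g$ is continuously differentiable near $[X]$ and $\Re\Phi(\nabla g([X]))>0$. Then $\P(g([X])\in\mathcal I_n)\to1-2\ell/k$.
\end{itemize}
\end{corollary}

\begin{remark}
Under Condition \ref{cstable}, $\Re\Phi(A)$ is a positive multiple of
\[
\int_0^1\!\!\iint|\ip\vartheta{A\vartheta'}|^\beta S_t(d\vartheta)S_t(d\vartheta')\,dt.
\]
So (a) only requires that $S_t$, or $c_t$ under Condition \ref{cbrown}, is nonzero on a set of times of positive measure. If on such a set the support of $S_t$ spans $\R^d$, or $c_t$ is invertible, then (b) only requires $\nabla g([X])\ne0$. This covers entries, regression coefficients and simple eigenvalues of $[X]$. \qed
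\end{remark}

\subsection{The length of the intervals}

We finally compare $\mathcal I_n$ with procedures that know the law of $X$. As \citet{IP} do for the supremum, we study the conditional law of the target given the data.

\begin{theorem}\label{thmopt}
Let $X$ be a nonzero real symmetric $\beta$-stable L\'evy process, $0<\beta<2$. The conditional law of $(R_n-[X])/s_n$ given the observations converges weakly, in probability, to the law of $U_0$. Consequently, all intervals $J_n$ computed from the observations satisfy
\[
\P([X]\in J_n)\le\E\big[G(\operatorname{length}(J_n)/s_n)\big]+o(1),\qquad G(x)=\P(|U_0|\le x/2).
\]
\end{theorem}

Since $G$ is concave, intervals of asymptotic level $1-\alpha$ have expected length at least $(G^{-1}(1-\alpha)+o(1))s_n$. By Theorem \ref{thmsemi}, the length of $\mathcal I_n$ divided by $s_n$ converges in law to the difference of two order statistics of $U_1,\dots,U_{k-1}$. This difference tends to $G^{-1}(1-\alpha)$ in probability as $k\to\infty$ and $2\ell/k\to\alpha$. In this sense nothing is lost by not knowing the model.

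\section{Conclusion}\label{sec:concl}

Summing the brackets \eqref{bracket} along matchings gives replicates of the error of the realized quadratic variation. They cost $O(nk)$ operations and yield confidence sets for all L\'evy processes, for locally stable semimartingales and for jump diffusions.

Some cases are not covered. We have not combined an arbitrary L\'evy measure with stochastic volatility. We exclude common jumps of price and volatility when a Brownian part is present, and time-varying drift when $\beta<1$. The exponent $1/14$ comes from a smoothing argument, and we do not expect it to be optimal.

\section{Proofs}\label{sec:proofs}

Constants $C$ may change from line to line. In Section \ref{sec:plevy} they depend on $k$ only. Later they may also depend on the model and on the matrices under consideration, but never on $n$.

\subsection{Proof of Theorem \ref{thmlevy}}\label{sec:plevy}

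Let $a_{uv}=a_{vu}$, $1\le u\ne v\le N$, be real numbers, and let $I_1,\dots,I_N$ be independent and uniform on $\{1,\dots,n\}$. With the unit vectors $e_0,\dots,e_{k-1}$ of $\R^k$ put $\eps_j=e_j-k^{-1}(1,\dots,1)^\top$. Set $\eps(i,i')=\eps_j$ if $i'=\pi_j(i)$, and $\eps(i,i')=0$ if $i$ and $i'$ lie in different windows. This function is symmetric and sums to zero in each argument. With independent Poisson variables $P_{uvj}$ of mean $1/n$, independent of the $I_u$, define
\[
Y_v=\sum_{u<v}a_{uv}\,\eps(I_u,I_v),\qquad Y_v'=\sum_{u<v}\sum_{j=0}^{k-1}a_{uv}P_{uvj}\,\eps_j,
\]
as well as $Z=\sum_vY_v$ and $Z'=\sum_vY_v'$. The coordinates of $Z'$ are exchangeable. The following lemma is the main step.

\begin{lemma}\label{lemswap}
Let $\Lambda=n^{-1}\sum_{u<v}(a_{uv}^2\wedge1)$. If $h\in C^4(\R^k)$ and its partial derivatives up to order four are bounded by one, then
\[
|\E h(Z)-\E h(Z')|\le C\big(\Lambda^{5/4}n^{-1/4}+\Lambda n^{-1/2}\big).
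\]
\end{lemma}

\begin{proof}
We may assume $\Lambda\le n/2$. Relabel the indices so that $\sum_{u\ne v}(a_{uv}^2\wedge1)$ is non-increasing in $v$, and put $\delta_v=n^{-1}\sum_{u<v}(a_{uv}^2\wedge1)$. Then
\begin{equation}\label{degree}
\sum_v\delta_v=\Lambda,\qquad\delta_v\le\min(v/n,\,2\Lambda/v)\le(2\Lambda/n)^{1/2}\le1.
\end{equation}
Let $Z_v=Y_1+\dots+Y_{v-1}$ and $h_v(z)=\E h(z+Y_{v+1}'+\dots+Y_N')$. The functions $h_v$ obey the same bounds as $h$, and
\[
\E h(Z)-\E h(Z')=\sum_v\E\big[h_v(Z_v+Y_v)-h_v(Z_v+Y_v')\big].
\]
By \eqref{degree} it suffices to bound the $v$-th term by $C(\delta_v^{3/2}+\delta_vn^{-1/2})$. Fix $v$ and write $h$, $\delta$, $a_u$ for $h_v$, $\delta_v$, $a_{uv}$. We may assume $\delta>0$.

\emph{The Poisson step.} Let $\mathcal Lh(z)=n^{-1}\sum_{u<v}\sum_j(h(z+a_u\eps_j)-h(z))$. Since $\sum_j\eps_j=0$, Taylor's formula gives $\|\mathcal Lf\|_\infty\le C\delta\|f\|_{C^2}$ for all $f$. As $\mathcal L$ commutes with derivatives, $\|\mathcal L^2h\|_\infty\le C\delta^2$. Therefore, uniformly in $z$,
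\begin{equation}\label{poisson}
\E h(z+Y_v')=e^{\mathcal L}h(z)=h(z)+\mathcal Lh(z)+O(\delta^2).
\end{equation}

\emph{The dependent step.} Put $y_u(i)=a_u\eps(I_u,i)$ and $f(y)=h(Z_v+y)-h(Z_v)$. We have $n^{-1}\sum_i\sum_{u<v}f(y_u(i))=\mathcal Lh(Z_v)$. Averaging over $I_v$ thus gives
\begin{equation}\label{dependent}
\E[h(Z_v+Y_v)\mid I_1,\dots,I_{v-1}]=h(Z_v)+\mathcal Lh(Z_v)+\frac1n\sum_{i=1}^nD_i,
\end{equation}
where $D_i=f(\sum_{u<v}y_u(i))-\sum_{u<v}f(y_u(i))$.

Fix $i$. The vectors $y_u=y_u(i)$ are independent and centred, with $|y_u|\le|a_u|$ and $\P(y_u\ne0)\le k/n$. They are not independent of $Z_v$, so we only use pathwise bounds on $f$ that hold for every value of $Z_v$. Let $B$ be the Hessian of $h$ at $Z_v$. Call $u$ small if $|a_u|\le\sqrt\delta$, medium if $\sqrt\delta<|a_u|\le1$, and large otherwise. List the small indices first and the large ones last. Let $\Sigma_u$ be the sum of the vectors preceding $y_u$ in this list, which is independent of $y_u$, and let $\Sigma$ be the sum over all small indices. Then
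\[
D_i=\Big(f(\Sigma)-\sum_{u\text{ small}}f(y_u)\Big)+\sum_{u\text{ not small}}\big(f(\Sigma_u+y_u)-f(\Sigma_u)-f(y_u)\big).
\]
We treat the three groups in turn.
\begin{itemize}
\item The first bracket differs from $\sum_{u\text{ small}}\ip{\Sigma_u}{By_u}$ by at most $C(|\Sigma|^3+\sum_{u\text{ small}}|y_u|^3)$. For $p\ge2$ we have $\sum_{u\text{ small}}\E|y_u|^p\le k\delta^{p/2}$. Hence $\E|\Sigma|^4\le C\delta^2$, and the error has expectation at most $C\delta^{3/2}$.
\item A medium term differs from $\ip{\Sigma_u}{By_u}$ by at most $C|\Sigma_u||y_u|(|\Sigma_u|+|y_u|)$. Here $\E|\Sigma_u|^2\le k\delta$, and the sums of $\E|y_u|$ and $\E|y_u|^2$ over the medium indices are at most $k\sqrt\delta$ and $k\delta$. The total expected error is at most $C\delta^{3/2}$.
\item A large term is bounded by $C(|\Sigma_u|\wedge1)\Ind_{\{y_u\ne0\}}$. We have $\sum_{u\text{ large}}\P(y_u\ne0)\le k\delta$, and so $\E[|\Sigma_u|\wedge1]\le\sqrt{k\delta}+k\delta$. These terms also contribute at most $C\delta^{3/2}$.
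\end{itemize}
The matrix $B$ does not depend on $i$. Hence $\E|n^{-1}\sum_iD_i-\ip B\Xi|\le C\delta^{3/2}$, where
\[
\Xi=\frac1n\sum_{\substack{u<u'<v\\u,u'\text{ not large}}}a_ua_{u'}K(I_u,I_{u'}),\qquad K(l,l')=\sum_{i=1}^n\eps(l,i)\eps(l',i)^\top.
\]
The kernel $K$ sums to zero in each argument, so the summands of $\Xi$ are orthogonal in $L^2$. Also $|K|\le k$, and $K(l,l')=0$ unless $l$ and $l'$ share a window. It follows that $\E|\Xi|^2\le k^3\delta^2/n$. As $B$ is bounded, comparing \eqref{poisson} and \eqref{dependent} completes the proof.
\end{proof}

For $z\in\R^k$ let $\rho(z)$ be $z_0$ minus the $(k-\ell)$-th smallest of $z_1,\dots,z_{k-1}$. This function is positively homogeneous and $2$-Lipschitz for the maximum norm. It does not change when the same number is added to all coordinates.

\begin{lemma}\label{lemrank}
For all $N$ and all weights $a_{uv}$ we have $\P(\rho(Z)>0)\le\ell/k+Cn^{-1/14}$.
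\end{lemma}

\begin{proof}
At most $\ell$ coordinates of a vector can each strictly exceed $k-\ell$ others. Exchangeability therefore gives $\P(\rho(Z')>0)\le\ell/k$. Convolving the indicators of $\{\rho>\mp1\}$ with a smooth density supported in $[-1/2,1/2]^k$ yields functions $h_\pm$, with derivatives up to order four bounded by $C$, such that
\[
\Ind_{\{\rho>2\}}\le h_-\le\Ind_{\{\rho>0\}}\le h_+\le\Ind_{\{\rho>-2\}}.
\]
The function $\Lambda(s)=n^{-1}\sum_{u<v}(a_{uv}^2s^{-2}\wedge1)$ is continuous on $(0,\infty)$ and vanishes at infinity. Lemma \ref{lemswap}, applied to the weights $a_{uv}/s$, shows
\begin{equation}\label{smooth}
|\E h_\pm(Z/s)-\E h_\pm(Z'/s)|\le Cn^{-1/14}\qquad\text{whenever }\Lambda(s)\le n^{1/7}.
\end{equation}

If $\Lambda(s)<n^{1/7}$ for all $s$, we use $h_-$ to get $\P(\rho(Z)>2s)\le\ell/k+Cn^{-1/14}$, and we let $s\to0$. Otherwise choose $s$ with $\Lambda(s)=n^{1/7}$. Then \eqref{smooth} for $h_+$ gives
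\[
\P(\rho(Z)>0)\le\frac\ell k+\sum_{j=1}^{k-1}\P(|Z_0'-Z_j'|\le2s)+Cn^{-1/14},
\]
where the subscripts denote coordinates. Le Cam's concentration inequality \citep[Chapter III]{P} states that an infinitely divisible law with L\'evy measure $\Pi$ gives mass at most $C(\int(x^2s^{-2}\wedge1)\Pi(dx))^{-1/2}$ to every interval of length $s$, with an absolute constant $C$. For $Z_0'-Z_j'=\sum_{u<v}a_{uv}(P_{uv0}-P_{uvj})$ the integral equals $2\Lambda(s)=2n^{1/7}$, and the claim follows.
\end{proof}

We now prove the theorem. With $\mathbf t=(\ip A{T_j^n})_{0\le j<k}$ we have $\{g([X])<g_{(\ell)}\}=\{\rho(\mathbf t)>0\}$.

\emph{Finitely many jumps.} Suppose first that $X_t=bt+\sum_{u\le N}x_u\Ind_{\{\tau_u\le t\}}$, with fixed $b$ and $x_u$ and independent uniform times $\tau_u$. Let $I_u$ be the cell of $\tau_u$. By \eqref{defT},
\[
\ip A{T_j^n}=\De_n\Big\langle Ab,\,b+2\sum_ux_u\Big\rangle+\sum_{u<v}2\ip{x_u}{Ax_v}\Ind_{\{I_v=\pi_j(I_u)\}}.
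\]
The first term does not depend on $j$. So $\rho(\mathbf t)=\rho(Z)$ for $a_{uv}=2\ip{x_u}{Ax_v}$, and Lemma \ref{lemrank} applies.

\emph{The general case.} Let $\mathcal H$ be generated by the point process of the jump sizes of $X$ on $[0,1]$. Then $[X]$ is $\mathcal H$-measurable. List the sizes as $x_1,x_2,\dots$ by decreasing norm, ordering equal sizes at random. Given $\mathcal H$, the corresponding times are independent, uniform and independent of the Brownian motion $W$ in the L\'evy--It\^o decomposition.

Define $X^m$ by deleting the compensated jumps of norm at most $1/m$ and replacing $W_t$ with $m^{-1/2}\sum_{l\le m}\zeta_l\Ind_{\{\tau_l'\le t\}}$. Here the $\zeta_l$ are standard normal vectors and the $\tau_l'$ are uniform, all independent of each other and of $X$. Given $\mathcal H$ and the $\zeta_l$, the process $X^m$ is of the form already treated. Keep $n$ fixed and let $m\to\infty$. The jump part converges almost surely, and the central limit theorem and the law of large numbers apply to the substitute for $W$. So, given $\mathcal H$, the increments and the quadratic variation of $X^m$ converge jointly in law to those of $X$. Since $\{\rho>0\}$ is open, the Portmanteau theorem yields
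\[
\P(\rho(\mathbf t)>0\mid\mathcal H)\le\ell/k+Cn^{-1/14}.
\]
This is the first bound. The second follows on replacing $(A,\ell)$ with $(-A,k-\ell)$.

\emph{Ties.} Let $d=1$, fix $j\ge1$ and let $E=\{Q_j^n=[X]\}$. If $X$ has a Gaussian part, then given the jump part $Q_j^n-[X]$ is a non-constant polynomial in independent normal variables. Hence $\P(E)=0$.

Otherwise $X$ has infinite activity, so its increments have no atoms \citep[Theorem 27.4]{S}. Thus $\eta=\min_i|\De_i^nX-\De_{\pi_j(i)}^nX|$ is almost surely positive. Given $\mathcal H$, the event $E$ is determined by the i.i.d.\ sequence $(I_u)$. Let $\theta_u$ be the measure-preserving map which replaces $I_u$ with $\pi_j(I_u)$. Approximating $E$ by cylinder sets shows $\P(E\cap\theta_u^{-1}E\mid\mathcal H)\to\P(E\mid\mathcal H)$ as $u\to\infty$. On the other hand, $\theta_u$ changes $Q_j^n$ by
\[
4x_u\big(x_u-\De_{I_u}^nX+\De_{\pi_j(I_u)}^nX\big),
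\]
so $E\cap\theta_u^{-1}E\subset\{\eta\le|x_u|\}$. As $x_u\to0$, we conclude that $\P(E)=0$. \qed

\subsection{Proof of Theorem \ref{thmsemi}}

From now on a window also means the union of its cells. For a time $s$ let $w=w(s)$ be the left endpoint of its window, and write $\E_w=\E[\,\cdot\mid\F_w]$. For $r$ in the same window let $j(r,s)$ be the index $j$ for which $\pi_j$ maps the cell of $r$ to the cell of $s$. The following identity holds for every $j=0,\dots,k-1$:
\begin{equation}\label{area}
\operatorname{Leb}\{(r,s):\ w<r<s\le w+k\De_n,\ j(r,s)=j\}=k\De_n^2/2.
\end{equation}
Indeed, the set consists of $k$ triangles if $j=0$ and of $k/2$ squares otherwise.

Fix symmetric matrices $A_0,\dots,A_{k-1}$. For a semimartingale $Y$ define the predictable process $H_s^Y=2\int_{(w,s)}A_{j(r,s)}\,dY_r$, and let $H=H^X$. By \eqref{defT} and integration by parts,
\[
V_n:=s_n^{-1}\sum_j\ip{A_j}{T_j^n}=s_n^{-1}\int_0^1\ip{H_s}{dX_s}.
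\]
In both parts $\Phi$ is continuous and is a superposition of L\'evy exponents, so $e^{-\Phi}$ is a characteristic function. It therefore suffices to show
\begin{equation}\label{goal}
\E[\zeta e^{\ii V_n}]\to\E\Big[\zeta\exp\Big(-\sum_j\Phi(A_j)\Big)\Big]
\end{equation}
for every bounded random variable $\zeta$. We use a version of the standard martingale argument for stable convergence; compare \citet{R} and \citet[Section IX.7]{JS}.

\begin{lemma}\label{lemstable}
Let $\xi_n$ be real random variables, $\Gamma$ a bounded complex random variable, and $M^n$ uniformly bounded complex martingales with $M_0^n=1$. Suppose that $M_1^n-e^{\ii\xi_n+\Gamma}\pn0$ and that $[M^n,N]_1\pn0$ for every bounded martingale $N$. Then $\E[\zeta e^{\ii\xi_n}]\to\E[\zeta e^{-\Gamma}]$ for every bounded $\zeta$.
\end{lemma}

\begin{proof}
With $N_t=\E[\zeta e^{-\Gamma}\mid\F_t]$ we have
\[
\E[\zeta e^{\ii\xi_n}]-\E[\zeta e^{-\Gamma}]=\E[N_1(M_1^n-1)]+o(1)=\E\big[[M^n,N]_1\big]+o(1).
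\]
The brackets are bounded in $L^2$ by the Kunita--Watanabe and Burkholder--Davis--Gundy inequalities, so their expectations tend to zero.
\end{proof}

\subsubsection{Proof of part (a)}

Deleting the jumps above a large level changes the symbol by a locally bounded term and leaves $\bar\psi$ unchanged. After doing this and stopping, we may assume that $X$ is bounded, that the $F_t$ have uniformly bounded supports, and that $|\psi_t(u)|\le C(1+|u|^\beta)$. In particular $c_t=0$. Let $b_t(h)$ be the drift for truncation at level $h$. Averaging $\Re\psi_t$ over $|u|\le1/h$, and then considering the imaginary part, gives
\begin{equation}\label{trunc}
\int\big(|x|^2h^{-2}\wedge1\big)F_t(dx)+\frac{|b_t(h)|}h\le Ch^{-\beta},\qquad0<h\le1.
\end{equation}
It follows that $|\psi_t(u)|\le C|u|$ for $|u|\le1$. Since $\De_ns_n^{-\beta}=1/\log n$, it also follows that
\begin{equation}\label{logs}
\De_nF_t(|x|>s_n)\le\frac C{\log n},\qquad\De_n\int_{|x|>s_n}|x/s_n|^\beta F_t(dx)\le C.
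\end{equation}
In Steps 1 to 4 we prove
\begin{equation}\label{gamma}
\Gamma_n:=\int_0^1\psi_s(H_s/s_n)\,ds\pn\Gamma:=\sum_j\Phi(A_j).
\end{equation}

\emph{Step 1: bounds for $H$.} Fix $s$ and put $Z_t=2\int_w^tA_{j(r,s)}dX_r$ for $w\le t\le s$, so that $Z_s=H_s$ almost surely. For bounded $\F_w$-measurable $y$, It\^o's formula gives
\begin{equation}\label{ito}
1-\E_we^{\ii\ip y{Z_t}}=\int_w^t\E_w\big[e^{\ii\ip y{Z_r}}\psi_r(2A_{j(r,s)}y)\big]dr=O\big(\De_n(1+|y|^\beta)\big).
\end{equation}
As $H$ is bounded, the truncation inequality for characteristic functions yields $\P(|H_s|>h\mid\F_w)\le C\De_nh^{-\beta}$ for all $h>0$. Thus $\E_w|H_s|^\beta\le C\De_n\log n$. With $\kappa_s=1+|H_s/s_n|^\beta$ we obtain
\begin{equation}\label{kappa}
\E_w\kappa_s\le C,\qquad\kappa_s\le\frac{Cn}{\log n},\qquad\sup_s\E\big[|H_s/s_n|\wedge1\big]\to0.
\end{equation}
Let $f$ be progressively measurable with $|f_s|\le C\kappa_s$, and let $J\subset[0,1]$ be an interval. The contributions of the windows to the integral below are martingale differences, and $\kappa$ has integral at most $C/\log n$ over each window. Hence
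\begin{equation}\label{lln}
\E\Big|\int_J(f_s-\E_{w(s)}f_s)\,ds\Big|^2\le\frac C{\log n}\int_0^1\E\kappa_s\,ds\le\frac C{\log n}.
\end{equation}
In particular $\int_J\kappa_s\,ds\le C\operatorname{Leb}(J)+o_\P(1)$.

\emph{Step 2: freezing the symbol.} Let $\eta_m(t)$ be the supremum of $|u|^{-\beta}|\psi_r(u)-\psi_{r'}(u)|$ over $|u|\ge m$ and over $r,r'\in[0,1]$ within distance $2/m$ of $\lfloor mt\rfloor/m$. This is a step function of $t$ and is bounded by $C$. By Condition \ref{cstable} and dominated convergence, $\E\int_0^1\eta_m(t)dt\to0$ as $m\to\infty$. If $k\De_n\le1/m$ and $w\le r\le s$, then
\begin{equation}\label{osc}
|\psi_r(u)-\psi_w(u)|\le\eta_m(s)|u|^\beta+C_m(|u|\wedge1),\qquad u\in\R^d.
\end{equation}
By the last assertion of Step 1, $\int_0^1\eta_m(s)\kappa_s\,ds\le C\int_0^1\eta_m(s)ds+o_\P(1)$ for each $m$. Together with \eqref{kappa}, and letting first $n$ and then $m$ tend to infinity, this allows us to replace $\psi_s$ with $\psi_w$ in $\Gamma_n$. Another application of \eqref{lln} gives
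\[
\Gamma_n=\int_0^1\E_w[\psi_w(H_s/s_n)]\,ds+o_\P(1).
\]

\emph{Step 3: the conditional mean.} The process $X$ is the sum of a Lipschitz process and a martingale with Lipschitz predictable bracket, so $|\E_wH_s|+\E_w|H_s|^2\le C\De_n$. Write $\psi_w$ with truncation at level $s_n$. By \eqref{trunc}, the drift and the jumps below this level contribute $O(\De_ns_n^{-\beta})$. Hence
\[
\E_w[\psi_w(H_s/s_n)]=\int_{|x|>s_n}\big(1-\E_we^{\ii\ip{x/s_n}{H_s}}\big)F_w(dx)+O(1/\log n).
\]
Insert \eqref{ito} with $y=x/s_n$. As $x$ is bounded, \eqref{ito} also shows that $\E_w|e^{\ii\ip y{Z_r}}-1|^2\le C/\log n$. By \eqref{logs}, dropping the factor $e^{\ii\ip y{Z_r}}$ therefore costs $O((\log n)^{-1/2})$. By \eqref{osc} and \eqref{logs}, replacing $\psi_r$ with $\psi_w$ then costs at most $C\E\eta_m(s)+C_m/\log n$ in $L^1$. We integrate over $s$ and use \eqref{area} to get
\[
\Gamma_n=\sum_j\int_0^1\phi_t^n(A_j)\,dt+o_\P(1),
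\]
where, with $w=w(t)$,
\[
\phi_t^n(A)=\frac1{2\log n}\int_{|x|>s_n}s_n^\beta\,\psi_w(2Ax/s_n)\,F_w(dx).
\]

\emph{Step 4: the limit.} By \eqref{logs}, $\phi_t^n(A)$ is bounded. Fix $(\omega,t)$ at which the limit in Condition \ref{cstable} exists. For each $\eps>0$ we have $|\psi_w(u)-\bar\psi_t(u)|\le\eps|u|^\beta+C_\eps$ for all $u$ once $n$ is large. So by \eqref{logs} we may replace the integrand with $\bar\psi_t(2Ax)$.

Convergence of L\'evy exponents implies weak convergence of the L\'evy measures away from zero \citep[Theorem 8.7]{S}. We apply this to $e^{-l\beta}\psi_w(e^l\,\cdot)$ and use the homogeneity of $\bar\psi_t$. As $l\to\infty$ and $w\to t$,
\[
\int_{e^{-l-1}<|x|\le e^{-l}}\bar\psi_t(2Ax)F_w(dx)\to\int_{1/e}^1\frac{d\varrho}\varrho\int\bar\psi_t(2A\vartheta)S_t(d\vartheta)=\int\bar\psi_t(2A\vartheta)S_t(d\vartheta).
\]
By \eqref{trunc} every shell contributes at most $C$, and the number of shells is $(1+o(1))\beta^{-1}\log n$. Hence $\phi_t^n(A)\to(2\beta)^{-1}\int\bar\psi_t(2A\vartheta)S_t(d\vartheta)$. Dominated convergence proves \eqref{gamma} and shows that $\Gamma$ is bounded.

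\emph{Step 5: stable convergence.} By It\^o's formula,
\[
\exp\Big(\frac\ii{s_n}\int_0^t\ip{H_s}{dX_s}+\int_0^t\psi_s(H_s/s_n)\,ds\Big)
\]
is a purely discontinuous local martingale. Let $M^n$ be this process, stopped when $\int_0^t\kappa_s\,ds$ reaches a constant. By Step 1 the constant can be chosen so that the probability of stopping before time one tends to zero. The $M^n$ are uniformly bounded martingales, and $M_1^n-e^{\ii V_n+\Gamma}\pn0$.

We have $|\De M_s^n|\le C(|H_s/s_n|\wedge1)\Ind_{\{\De X_s\ne0\}}$ and $\E\sum_s|\De M_s^n|^2\le C$. Let $N$ be a bounded martingale. We split $[M^n,N]_1=\sum_s\De M_s^n\De N_s$ according to whether $|\De X_s|\le\eps$. The Cauchy--Schwarz inequality and the compensation formula give
\[
\E\big|[M^n,N]_1\big|\le C\Big(\E\sum_{s\le1}|\De N_s|^2\Ind_{\{0<|\De X_s|\le\eps\}}\Big)^{1/2}+C\eps^{-\beta}\int_0^1\E\big[|H_s/s_n|\wedge1\big]ds.
\]
The second term vanishes as $n\to\infty$ by \eqref{kappa}, and the first vanishes as $\eps\to0$. Lemma \ref{lemstable} gives \eqref{goal}. \qed

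\subsubsection{Proof of part (b)}

We separate the big jumps as in \citet{JP} and \citet{V}. By localization \citep[Section 4.4.1]{JP} we may assume that $b$, $\sigma$ and $X$ are bounded and that $|\delta(s,z)|\le\gamma(z)$ for a bounded $\gamma\in L^2(\lambda)$.

Fix an integer $p\ge1$, and let $\tau_1,\dots,\tau_R$ be the times in $[0,1]$ of the atoms of $\mu$ with $\gamma(z)>1/p$. Removing the corresponding jumps from $X-X_0$ leaves $X'=B+X^c+M$. Here $B$ has a derivative bounded by $C_p$, $X^c=\int\sigma\,dW$, and $M$ is the compensated sum of the remaining jumps. The predictable bracket of $M$ has a density bounded by $\alpha_p=\int_{\{\gamma\le1/p\}}\gamma^2d\lambda$, and $\alpha_p\to0$. We add $R$ and the $\tau_l$ to $\F_0$. By the independence properties of $\mu$, this does not affect the decomposition of $X'$.

Write $V_n(Y,Y')=\sqrt n\int_0^1\ip{H_s^Y}{dY_s'}$ and let $i_l$ be the cell of $\tau_l$. With probability tending to one the $\tau_l$ lie in different windows, and then
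\begin{equation}\label{split}
V_n=V_n(X',X')+2\sum_{l\le R}\sum_j\big\langle A_j\De X_{\tau_l},\sqrt n\,\De_{\pi_j(i_l)}^nX'\big\rangle.
\end{equation}

\emph{Step 1: reduction to the Brownian part.} We have $n\E|H_s^{X'}|^2\le C+C_p/n$ and $n\E|H_s^{B+M}|^2\le C\alpha_p+C_p/n$. So the second moments of $V_n(X',M)$ and $V_n(B+M,X^c)$ are at most $C\alpha_p+C_p/n$. Orthogonality of the martingale contributions from different windows gives
\begin{equation}\label{weak}
\E\Big|\sqrt n\int_0^tH_s^Y\,ds\Big|^2\le C_p/n,\qquad Y\in\{X',X^c\},\quad t\le1.
\end{equation}
Thus $V_n(X',B)\to0$ in $L^1$ if the derivative of the integrator is a step function with bounded random values on a fixed grid. The general case follows by approximation in $L^2(\P\otimes ds)$, where $\sqrt nH^{X'}$ is bounded. Altogether,
\begin{equation}\label{reduce}
\limsup_{n\to\infty}\E|V_n(X',X')-V_n(X^c,X^c)|\le C\sqrt{\alpha_p}.
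\end{equation}

Put $N_{lj}^n=\sqrt n\,\De_{\pi_j(i_l)}^nW$. We claim that on $\{\De X_{\tau_l}\ne0\}$
\begin{equation}\label{local}
\sqrt n\,\De_{\pi_j(i_l)}^nX'=\sigma_{\tau_l}N_{lj}^n+o_\P(1).
\end{equation}
The contribution of $B$ is $O(n^{-1/2})$. For $M$, take $p'>p$. With probability tending to one the window contains no atom with $1/p'<\gamma\le1/p$. The compensator of these atoms contributes $O(n^{-1/2})$, and the rest has second moment at most $\alpha_{p'}$, which is arbitrarily small. Finally, the integral of $\sqrt n(\sigma_s-\sigma_w)$ against $W$ over the cell has a bracket tending to zero whenever $\sigma$ is continuous at $\tau_l$. This proves \eqref{local}.

\emph{Step 2: the Brownian part.} Condition on the value of $R$, fix vectors $\theta_{lj}$, and let
\[
K_s^n=\sqrt n\,\sigma_s^\top H_s^{X^c}+\sqrt n\sum_{l,j}\theta_{lj}\Ind_{\{s\text{ lies in cell }\pi_j(i_l)\}}.
\]
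Then $\int_0^1\ip{K_s^n}{dW_s}=V_n(X^c,X^c)+\sum_{l,j}\ip{\theta_{lj}}{N_{lj}^n}$.

Since $\sigma$ is bounded and c\`adl\`ag, replacing it with $\sigma_w$ throughout each window changes the first term of $K^n$ by $o(1)$ in $L^2(\P\otimes ds)$. After this replacement, the integral of its squared norm over a window has second moment $O(\De_n^2)$. By \eqref{area}, the $\F_w$-conditional mean of this integral is $2k\De_n\sum_j\tr(A_jc_wA_jc_w)$. The product of the two terms of $K^n$ is supported on $Rk$ cells and has integral $O_\P(n^{-1/2})$. Therefore
\[
\frac12\int_0^1|K_s^n|^2ds\pn\Gamma:=\sum_j\int_0^1\tr(A_jc_sA_jc_s)\,ds+\frac12\sum_{l,j}|\theta_{lj}|^2.
\]
Moreover, $D_t^n=\int_0^tK_s^n\,ds$ tends to zero in probability by \eqref{weak}. The convergence is uniform in $t$, because $|D_t^n-D_s^n|^2\le|t-s|\int_0^1|K_r^n|^2dr$.

Let $M_t^n=\exp(\ii\int_0^t\ip{K_s^n}{dW_s}+\frac12\int_0^t|K_s^n|^2ds)$, stopped when the last term reaches $\|\Gamma\|_\infty+1$. With probability tending to one no stopping occurs before time one. In that case, for a bounded martingale $N$,
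\[
[M^n,N]_1=\ii\int_0^1M_s^n\ip{K_s^n}{\varphi_s}\,ds,\qquad\varphi_s=\frac{d[N,W]_s}{ds}\in L^2(\P\otimes ds).
\]
For each $t$ we have $\int_0^tM^n\,dD^n=M_t^nD_t^n-\int_0^tD^n\,dM^n\pn0$. Approximating $\varphi$ by step functions gives $[M^n,N]_1\pn0$.

By Lemma \ref{lemstable}, $V_n(X^c,X^c)$ and the $N_{lj}^n$ converge jointly and stably to conditionally independent centred normal variables. The first has variance $2\sum_j\int_0^1\tr(A_jc_sA_jc_s)ds$, and the others are standard. In view of \eqref{local}, the right-hand side of \eqref{split} with $V_n(X^c,X^c)$ in place of $V_n(X',X')$ therefore satisfies \eqref{goal}, with the sum in $\Phi$ restricted to $\tau_1,\dots,\tau_R$. Letting $p\to\infty$ and using \eqref{reduce} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

We argue conditionally on $\F$. The function $\Re\Phi$ is continuous and homogeneous of positive degree. Its zero set $E$ is the linear space of those $A$ for which $\ip A{U_0}$ is constant. So $U_0$ takes its values in a translate of $E^\perp$, and it has a density there because $e^{-\Re\Phi}$ is integrable on $E^\perp$.

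In (a), $E^\perp$ has positive dimension, so $|U_0|$ has no atoms. The $|U_j|$ are then i.i.d.\ without ties, and the rank of $|U_0|$ is uniform on $\{1,\dots,k\}$. In (b), let $A=\nabla g([X])$. Then $\ip A{U_0}$ has no atoms, and the vector $s_n^{-1}(g(R_n)-g(Q_j^n))_{0\le j<k}$ converges stably to $(\ip A{U_j})_{0\le j<k}$. Both claims follow because ranks are continuous at vectors without ties. \qed

\subsection{Proof of Theorem \ref{thmopt}}

Let $\xi=X_1^2-[X]$ and fix $q\in(\beta/2,\beta\wedge1)$. We first show
\begin{equation}\label{bridge}
\E[|\xi|^q\mid X_1]\le C(1+|X_1|)^q.
\end{equation}
Let $P_h$ be the law of $X_h$ and $f_h$ its density, and put $m_h(x)=|x|^qf_h(x)$. The function $f_1(x)(1+|x|)^{1+\beta}$ is bounded above and away from zero \citep[Section 14]{S}. By scaling, $f_h(x)\le Ch|x|^{-1-\beta}$ and $\int m_h(x)dx=Ch^{q/\beta}$.

Successive bisection of $[0,1]$ writes $\xi$ as a series over $h=1/2,1/4,\dots$ which converges in probability. The term with index $h$ is twice a sum of $1/(2h)$ products of two adjacent increments over intervals of length $h$. Since $q<1$, for almost all $z$
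\[
f_1(z)\,\E[|\xi|^q\mid X_1=z]\le C\sum_hh^{-1}(m_h*m_h*P_{1-2h})(z).
\]
If $|z|\ge1$, one of the three variables in the convolution has modulus at least $|z|/3$. The convolution is therefore at most
\[
C\big(h^{1+q/\beta}|z|^{q-1-\beta}+h^{2q/\beta}|z|^{-1-\beta}\big)\le Ch^{2q/\beta}|z|^{q-1-\beta}.
\]
If $|z|<1$, it is at most $Ch^{2q/\beta}$, because $m_{1/2}$ is bounded and the $f_{1-2h}$ with $h\le1/4$ are uniformly bounded. The sum over $h$ converges as $2q>\beta$, and \eqref{bridge} follows.

Fix $a\in\R$ and let $\chi_n$ be the conditional expectation of $e^{\ii aT_0^n/s_n}$ given the observations. By independence of the increments and scaling, $\chi_n$ is a product of $n$ independent copies of
\[
\zeta_n=\E[e^{\ii a\xi/t_n}\mid X_1],\qquad t_n=(n\log n)^{1/\beta}.
\]
From \eqref{bridge} we get $|1-\zeta_n|\le C\min(1,(1+|X_1|)/t_n)^q$. As $2q>\beta$, this gives $\E|1-\zeta_n|^2\le Ct_n^{-\beta}$. Since $|\zeta_n|\le1$,
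\[
\E|\chi_n-\E\chi_n|^2=(\E|\zeta_n|^2)^n-|\E\zeta_n|^{2n}\le n\,\E|1-\zeta_n|^2\le C/\log n.
\]
Here $\Phi$ is deterministic, and $\E\chi_n\to e^{-\Phi(a)}$ by Theorem \ref{thmsemi}. Thus $\chi_n\pn e^{-\Phi(a)}$ for every $a$, which is the first claim.

The limit law is continuous, so the conditional probabilities of intervals converge uniformly, in probability. It is also symmetric and stable, hence unimodal, so it gives mass at most $G(x)$ to any interval of length $x$. Conditioning on the observations now yields the second claim. \qed

\end{document}
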